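\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\M}{{\cal M}}
\newcommand{\Z}{{\cal Z}}
\newcommand{\A}{{\cal A}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cE}{{\cal E}}
\newcommand{\av}{\mathbb{E}}
\newcommand{\pf}{\noindent{\sc Proof}\ \ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{The exact limits to consistent autoregressive forecasting for ergodic time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stationary ergodic time series is observed, and its regression function is known only to lie in a given bounded, convex and symmetric class. Under mild regularity conditions, we determine exactly when the value of this function at the current observation can be estimated consistently. Almost sure dynamic forecasting is possible if and only if the class is uniformly Lipschitz for a totally bounded pseudometric. Almost sure static forecasting is possible if and only if it is uniformly Lipschitz for a separable pseudometric. Consistency in probability is possible if and only if the class is universal Glivenko--Cantelli. In particular, no estimator solves the static autoregression problem for real-valued series. For autoregression functions of variation at most one, that problem can be solved in probability but not almost surely.
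\end{abstract}

\section{Introduction}

Suppose that the values $X_0^{n-1}=(X_0,\dots,X_{n-1})$ of a time series have been recorded, and that $X_n$ is to be predicted from the last $N$ of them. The best prediction in mean square is $E(X_n|X_{n-N}^{n-1})$. When the law of the series is unknown, this quantity has to be learned from the record. Kernel and partitioning methods estimate the autoregression function under mixing conditions \cite{GHSV}. A line of work begun by Cover \cite{Cover}, and surveyed in \cite{MW}, asks what can be learned from stationarity and ergodicity alone.

We work with a stationary ergodic sequence of pairs $W_i=(Z_i,Y_i)$, where $Z_i$ takes values in a Polish space $\Z$ and $Y_i$ is real and integrable. Let $\mu$ be the law of $Z_0$, and let
\[
m(z)=E(Y_0|Z_0=z).
\]
Autoregression is the case $Z_i=X_{i-N}^{i-1}$, $Y_i=X_i$. For a class $\M$ of functions on $\Z$, let $\cE(\M)$ be the family of all such processes for which a version of $m$ belongs to $\M$. A {\em forecaster} is a sequence of real Borel functions $g_n$. The first two problems below are those of Gy\"orfi, Morvai and Yakowitz \cite{GMY}, posed for the class $\M$.

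\medskip\noindent
{\bf Dynamic forecasting.} Find a forecaster such that, for every process in $\cE(\M)$,
\begin{equation}\label{dyn}
g_n(W_0^{n-1},Z_n)-m(Z_n)\to0\quad\mbox{almost surely.}
\end{equation}
{\bf Static forecasting.} Find a forecaster such that, for every process in $\cE(\M)$,
\begin{equation}\label{stat}
\hat E_n:=g_n(W_{-n}^{-1},Z_0)\to m(Z_0)\quad\mbox{almost surely.}
\end{equation}
{\bf Weak forecasting.} Achieve either limit in probability. By stationarity the two requirements are then the same.
\medskip

If one conditions on the whole past instead of on $Z_0$, the answers are classical. For bounded series the static problem was solved by Ornstein \cite{Orn} and Algoet \cite{Alg92}; see also \cite{MYG,Alg99}. Bailey \cite{Bai} and Ryabko \cite{Rya} showed that the dynamic problem has no solution.

Less is known when one conditions on $Z_0$ alone. The ergodic theorem solves the dynamic problem for finite $\Z$ and the static problem for countable $\Z$. The dynamic problem is unsolvable for countable Markov chains (\cite{Rya}, and Theorem 2 of \cite{GMY}). For real-valued series, it is shown in \cite{GMY} that the partitioning estimate can fail in the static problem, which leaves open whether some other estimator succeeds. Yakowitz, Gy\"orfi, Kieffer and Morvai \cite{YGKM} gave a static forecaster for Lipschitz functions on $\mathbb{R}^d$ with a known constant, and suggested that other conditions might take the place of this one.

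There is a parallel literature on the integrated error $\int(\hat m_n-m)^2d\mu$. Nobel \cite{Nob}, building on \cite{AN}, proved that no estimate is consistent in this sense for all ergodic processes. Morvai, Kulkarni and Nobel \cite{MKN} gave a consistent estimate under a known bound on the variation of $m$. Neither result decides (\ref{stat}), because $Z_0$ depends on the data. For instance, if $Y_0=m(Z_0)$ with $m$ bounded, then the total-past estimators achieve (\ref{stat}) however irregular $m$ may be.

We give necessary and sufficient conditions for all three problems, for classes of the usual nonparametric kind. Call a nonempty class $\M$ of Borel functions $\Z\to[-1,1]$ a {\em ball} if
\begin{itemize}
\item it is convex, symmetric ($\M=-\M$) and closed under uniform limits;
\item it has a countable subclass $\M_0=\{f_1,f_2,\dots\}$ which approximates each of its members arbitrarily well on each finite subset of $\Z$.
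\end{itemize}
Put
\[
\rho(z,z')=\sup_{f\in\M}|f(z)-f(z')|=\sup_{k}|f_k(z)-f_k(z')|.
\]
This is the smallest pseudometric for which all members of $\M$ are Lipschitz with constant one.

In Section \ref{secdyn} we show that the dynamic problem is solvable exactly when $(\Z,\rho)$ is totally bounded. Section \ref{secstat} contains the main result: the static problem is solvable exactly when $(\Z,\rho)$ is separable. Thus, up to a change of metric, the Lipschitz condition of \cite{YGKM} is necessary. In both problems, least squares succeeds whenever any method does. In Section \ref{secweak} we show that the weak problem is solvable exactly when $\M$ is a universal Glivenko--Cantelli class. Section \ref{secauto} carries the three criteria over to scalar autoregression. The criteria are distinct, as the following balls of functions bounded by one show.

\begin{center}
\begin{tabular}{l|ccc}
 & dynamic & static & weak\\ \hline
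Lipschitz constant at most one on $[-1,1]$ & yes & yes & yes\\
Lipschitz constant at most one on $\mathbb{R}$ & no & yes & yes\\
total variation at most one on $[-1,1]$ & no & no & yes\\
continuous on $[-1,1]$ & no & no & no
\end{tabular}
\end{center}

We use the following theorem of van Handel (\cite{vH}, Theorem 1.3). For a uniformly bounded class $\M$ of Borel functions on $\Z$ with a subclass $\M_0$ as above, these conditions are equivalent.
\begin{itemize}
\item[(G1)] $\M$ is {\em universal Glivenko--Cantelli}: for every i.i.d. sequence in $\Z$, the strong law of large numbers holds uniformly over $\M$.
\item[(G2)] For every probability measure $\mu$ and every $\epsilon>0$, finitely many brackets $\{f:l\le f\le u\}$ with $\int(u-l)d\mu\le\epsilon$ cover $\M$.
\item[(G3)] $\M$ is totally bounded in $L_1(\mu)$ for every probability measure $\mu$.
\end{itemize}
If they fail, then by the same theorem and Section 3.1 of \cite{vH} there are $h_1,h_2,\ldots\in\M$, numbers $a<b$ and $0<p<1$, and a probability measure $\mu$ such that
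\begin{equation}\label{indep}
\mbox{the sets $\{h_j<a\}$ are independent,}\quad \mu(h_j<a)=p=1-\mu(h_j>b).
\end{equation}

\section{Dynamic forecasting}\label{secdyn}

Given $n$ consecutive pairs, the {\em least squares estimate} $\hat m_n$ is the first $f\in\M_0$ for which $n^{-1}\sum_i(f(Z_i)-Y_i)^2$ is within $1/n$ of its infimum over $\M_0$. This is also the infimum over $\M$.

\begin{theorem}\label{Th1}
The dynamic problem for a ball $\M$ is solvable if and only if $(\Z,\rho)$ is totally bounded. In that case $\hat m_n(Z_n)$ is a solution.
\end{theorem}

The proof rests on three lemmas, which are used again later. The first is the standard bracketing argument.

\begin{lemma}\label{LS}
Assume (G2), and take a process in $\cE(\M)$. Compute $\hat m_n$ from $W_0^{n-1}$ or from $W_{-n}^{-1}$, and let $\mu_n$ be the empirical law of the corresponding $Z_i$. Then almost surely
\[
\int(\hat m_n-m)^2d\mu_n\to0\quad\mbox{and}\quad\int(\hat m_n-m)^2d\mu\to0 .
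\]
\end{lemma}

\pf Put $e_i=Y_i-m(Z_i)$. Take brackets as in (G2), with values in $[-1,1]$. If $l\le f\le u$, then
\[
\Big|\frac1n\sum_i e_if(Z_i)\Big|\le\Big|\frac1n\sum_i e_il(Z_i)\Big|+\frac1n\sum_i|e_i|(u-l)(Z_i).
\]
By the ergodic theorem the right side has a limit, which for every $K$ is at most $K\epsilon+2E(|e_0|1_{\{|e_0|>K\}})$. Hence the left side tends to zero uniformly over $\M$. The first claim follows from
\[
\int(\hat m_n-m)^2d\mu_n\le\frac2n\sum_i e_i(\hat m_n-m)(Z_i)+\frac1n .
\]
Since $|(f-m)^2-(l-m)^2|\le4(u-l)$, the same argument shows that $\int(f-m)^2d(\mu_n-\mu)\to0$ uniformly over $\M$. This gives the second claim.
\epf

\begin{lemma}\label{bump}
Let $D\subset\Z$ be an infinite set whose points are at $\rho$-distance at least $\delta>0$ from each other, and let $\Lambda\subset\Z$ be finite. Then there are $z\in D$ and $f\in\M$ with $f(z)=\delta/3$ and $f=0$ on $\Lambda$.
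\end{lemma}

\pf Identify $z$ with the bounded function $f\mapsto f(z)$ on $\M$. Let $r(z)$ be its distance, in the supremum norm, from the span of $\Lambda$. Some $z\in D$ has $r(z)>0.4\delta$. Otherwise the nearest points would form an infinite, bounded, $0.2\delta$-separated set in a space of finite dimension.

Let $R$ be the set of restrictions of members of $\M$ to $\Lambda\cup\{z\}$. Let $v$ equal $0.4\delta$ at $z$ and zero on $\Lambda$. For every vector $c$,
\[
\langle c,v\rangle\le|c_z|\,r(z)\le\sup_{w\in R}\langle c,w\rangle .
\]
Hence $v$ is in the closure of the convex set $R$. By symmetry, zero is in the relative interior of $R$. Therefore $5v/6\in R$.
\epf

For finite shift-invariant measures $P,Q$ on a sequence space with Polish alphabet, let $d_n(P,Q)$ be the supremum of $|P(A)-Q(A)|$ over the events $A$ determined by $n$ consecutive coordinates. Put
\[
d(P,Q)=\sum_{n\ge1}2^{-n}d_n(P,Q).
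\]
This distance comes from a norm, and all topological statements about measures refer to it. By Kolmogorov's extension theorem the stationary laws form a complete metric space.

For a stationary law $P$, let $P^{[L]}$ be obtained by concatenating independent $P$-blocks of length $L$ and shifting by a uniform random phase (cf. \cite{Shi}). It has the one-dimensional marginal of $P$, and $d_n(P^{[L]},P)\le n/L$. It is ergodic, because an invariant event has the same probability in each phase, and in a fixed phase the blocks are i.i.d. The next lemma is a category argument of a kind going back to Parthasarathy \cite{Par}.

\begin{lemma}\label{baire}
Let $\A$ be a nonempty family of stationary laws, closed under $P\mapsto P^{[L]}$ for all $L$. Let $\cO_1,\cO_2,\dots$ be open sets of stationary laws such that each $\cO_j\cap\A$ is dense in $\A$. Then the closure of $\A$ contains an ergodic law which belongs to every $\cO_j$.
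\end{lemma}

\pf Let $T$ be the shift. For $k\ge1$ and $A$ in a countable generating algebra of finite-dimensional events, consider the set of laws under which $n^{-1}\sum_{i<n}1_A\circ T^i$ has variance below $1/k$ for some $n$. This set is open. It contains all ergodic laws, so it is dense in the closure of $\A$. Conditioning on the invariant $\sigma$-field does not increase variance, so a law lying in all these sets is ergodic. Apply Baire's theorem in the closure of $\A$.
\epf

\noindent{\sc Proof of Theorem \ref{Th1}}\ \ {\em Sufficiency.} Suppose at first only that $(\Z,\rho)$ is separable. Since $\rho$-balls are Borel, finitely many disjoint Borel sets of diameter at most $\epsilon$ carry all but $\epsilon$ of any given probability measure. Each $f\in\M$ varies by at most $\epsilon$ on each of them. This gives (G2).

Let $S$ be the set of points $z$ such that every $\rho$-ball $B(z,r)$, $r>0$, has positive $\mu$-measure. By separability $\mu(S)=1$. For $z\in S$,
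\begin{equation}\label{point}
|\hat m_n(z)-m(z)|\le2r+\frac1{\mu(B(z,r))}\int|\hat m_n-m|\,d\mu .
\end{equation}
If $(\Z,\rho)$ is totally bounded, then $\inf_{z\in S}\mu(B(z,r))>0$ for each $r>0$. By Lemma \ref{LS}, $\hat m_n\to m$ uniformly on $S$, almost surely. Almost surely all $Z_n$ lie in $S$, so (\ref{dyn}) holds.

{\em Necessity.} As in \cite{Rya}, the errors will occur at rare states. If $(\Z,\rho)$ is not totally bounded, there are $D$ and $\delta$ as in Lemma \ref{bump}. Put $\gamma=\delta/3$, and suppose that $\{g_n\}$ solves the dynamic problem. Let $\A$ consist of the stationary laws under which $Z_0$ takes finitely many values, $|Y_0|=\gamma$, and $E(Y_0|Z_0)=0$. Let
\[
A_j=\{|g_n(W_0^{n-1},Z_n)|>\gamma/2\mbox{ for some }n\ge j\},\qquad
\cO_j=\{P:P(A_j)>1-1/j\}.
\]
The set $\cO_j$ is open, since $A_j$ is an increasing union of finite-dimensional events.

To prove density, it is enough to approximate an ergodic $P\in\A$. Apply Lemma \ref{bump} with $\Lambda$ the set of values of $Z_0$, obtaining $z$ and $f$. Define $P^+$ by replacing each pair, independently with probability $p>0$, by $(z,\gamma)$. Define $P^-$ in the same way with $(z,-\gamma)$. These laws are ergodic, and their regression functions are $f$ and $-f$. Under either one $z$ occurs infinitely often, so $P^\pm(A_j)=1$. Thus $(P^++P^-)/2\in\A\cap\cO_j$, and this law tends to $P$ as $p\to0$.

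Lemma \ref{baire} gives an ergodic law with $m=0$ under which $\bigcap_jA_j$ has probability one. This contradicts (\ref{dyn}).
\epf

\section{Static forecasting}\label{secstat}

Now the point $Z_0$ stays fixed while the record grows into the past. Rare states no longer give a counterexample, since the forecaster must be misled infinitely often at one and the same point.

\begin{theorem}\label{Th2}
The static problem for a ball $\M$ is solvable if and only if $(\Z,\rho)$ is separable. In that case $\hat m_n(Z_0)$ is a solution.
\end{theorem}

\pf Sufficiency follows from (\ref{point}) and Lemma \ref{LS}. For necessity, suppose that $(\Z,\rho)$ is not separable and that a solution exists. We derive a contradiction in five steps.

\medskip\noindent
{\bf Step 1. Reduction to coin-tossing space.}
Let $\Delta=\{0,1\}^{\mathbb N}$, with the fair coin measure $\lambda$. For a finite word $s$, possibly empty, the {\em cell} $[s]$ consists of the sequences beginning with $s$. Its {\em order} is the length $|s|$. We construct $0<\gamma\le1$, a Borel injection $\psi:\Delta\to\Z$, and functions $h^s\in\M$ such that
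\begin{equation}\label{haar}
h^s\circ\psi=\gamma1_{[s]}\quad\mbox{for all }s.
\end{equation}
The construction is a variant of Stegall's \cite{Ste} for Banach spaces with nonseparable dual.

Refine the topology of $\Z$ to a Polish topology, with the same Borel sets, in which all members of $\M_0$ are continuous (\cite{Kec}, Theorem 13.11). Fix a complete metric for it. For some $\delta>0$ there is an uncountable set $D$ whose points are at $\rho$-distance at least $\delta$ from each other. After countably many points are deleted from $D$, every open set which meets $D$ meets it in an infinite set. Put $\gamma=\delta/6$ and $\epsilon_n=4^{-n}/20$.

By induction on $n=|s|$, we choose open sets $O_s$ meeting $D$ and functions $f^s\in\M_0$. First choose the sets $O_s$, $|s|=n$, disjoint and of diameter at most $2^{-n}$ in the complete metric. Take the closure of each inside the set of its parent word, and take them so small that every earlier function $f^t$ varies by at most $2\gamma\epsilon_n$ on each of them.

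Then treat the words $s$ of length $n$ in turn. Apply Lemma \ref{bump} to $D\cap O_s$, with $\Lambda$ consisting of one point of $D\cap O_t$ for each other word $t$ of length $n$. Approximate the resulting function at these finitely many points by some $f^s\in\M_0$. Shrink the open sets around the points so that
\[
|f^s-2\gamma1_{\{t=s\}}|<2\gamma\epsilon_n\quad\mbox{on }O_t,\qquad|t|=n.
\]
This completes the induction. Let $\psi(x)$ be the point common to the sets $O_s$ with $s$ a prefix of $x$.

The function $e_s=1_{[s]}-f^s\circ\psi/(2\gamma)$ is bounded by $\epsilon_{|s|}$, and it varies by at most $2\epsilon_n$ on each cell of order $n\ge|s|$. Choose a point in each cell and telescope the values at these points. This gives a uniformly convergent expansion $e_s=\sum_ta_{st}1_{[t]}$ with
\[
\sum_t|a_{st}|\le2^{|s|}\epsilon_{|s|}+\sum_{n\ge|s|}2^{n+1}\cdot2\epsilon_n\le\frac12 .
\]
Iterating the identity $1_{[s]}=f^s\circ\psi/(2\gamma)+\sum_ta_{st}1_{[t]}$ gives
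\[
1_{[s]}=\frac1{2\gamma}\sum_tb_{st}\,f^t\circ\psi,\qquad\sum_t|b_{st}|\le2 .
\]
The function $h^s=\frac12\sum_tb_{st}f^t$ belongs to the ball $\M$ and satisfies (\ref{haar}).

Given pairs $(Z_i,Y_i)$ in $\Delta\times\{0,1\}$, apply the supposed solution to $(\psi(Z_i),\gamma Y_i)$ and divide by $\gamma$. We obtain a forecaster on the alphabet $\Delta\times\{0,1\}$ with this property:
\begin{quote}
$(*)$ The limit (\ref{stat}) holds for every stationary ergodic process whose regression function is a finite sum $\sum_sc_s1_{[s]}$ with $c_s\ge0$ and $\sum_sc_s\le1$.
\end{quote}
We show that no forecaster has property $(*)$.

\medskip\noindent
{\bf Step 2. The cost of misleading the forecaster.}
Call time $i$ a {\em zero} or a {\em one} according to the value of $Y_i$. We use finite shift-invariant measures without normalizing them. For such a measure, $P^{[L]}$ is defined by normalizing and then restoring the total mass.

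Say that $P$ has {\em depth} $k$ if it is unchanged when, at every zero, the digits of $Z_i$ after the $k$th are replaced by independent fair bits. For a bounded function $\phi\ge0$ on $\Delta$, let $\cS(\phi)$ be the set of invariant measures of some finite depth such that, for all Borel sets $A$,
\[
P(Z_0\in A,\,Y_0=0)=\lambda(A),\qquad P(Z_0\in A,\,Y_0=1)=\int_A\phi\,d\lambda .
\]
Their regression function is $\phi/(1+\phi)$. The set $\cS(\phi)$ is closed under $P\mapsto P^{[L]}$. Averaging finitely many such measures averages their functions $\phi$.

For a cell $C$, let $\Gamma_C$ be the image of $\lambda$, restricted to $C$, under the map sending $z$ to the constant sequence $W_i=(z,1)$. If $P\in\cS(\phi)$ and $c\ge0$, then $P+c\Gamma_C\in\cS(\phi+c1_C)$.

Fix an integer $n_0$ until Step 5, and put
\[
F=\{Y_0=0,\ \hat E_n\le1/3\mbox{ for all }n\ge n_0\}.
\]
This is the event that time $0$ is a zero at which the forecaster is not misled. For $P\in\cS(\phi)$, let $q_P$ be the density of $A\mapsto P(F,\,Z_0\in A)$ with respect to $\lambda$. Then $0\le q_P\le1$, the map $P\mapsto q_P$ is affine, and adding $c\Gamma_C$ does not change $q_P$. Moreover,
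\begin{equation}\label{usc}
\int(q_Q-q_P)^+d\lambda\to0\quad\mbox{as }Q\to P.
\end{equation}
Indeed, define $F_M$ like $F$ but with $n_0\le n\le M$. The integral is at most $d_{M+1}(Q,P)+P(F_M\setminus F)$, and $F_M\downarrow F$.

A {\em tower over $C$ of height $x$} is a nonnegative combination of indicators of cells containing $C$, with coefficients summing to $x\le1$. These cells are nested. Hence for a tower $\phi$ the function $\phi/(1+\phi)$ has the form required in $(*)$.

Call $u\in(0,1]$ {\em admissible} if the following holds. For every cell $C$, every tower $\phi$ over $C$, of height $x$ say, every $P\in\cS(\phi)$ and every $\epsilon>0$, there is $Q\in\cS(\phi+u(1-x)1_C)$ with
\begin{equation}\label{adm}
d\big(Q,\,P+u(1-x)\Gamma_C\big)<\epsilon,\qquad\int_Cq_Q\,d\lambda<\epsilon .
\end{equation}
By (\ref{usc}), one may then also require
\begin{equation}\label{adm2}
\int\big(q_Q-q_P1_{\Delta\setminus C}\big)^+d\lambda<\epsilon .
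\end{equation}

The value $u=1$ is admissible. To see this, take $Q=(P+(1-x)\Gamma_C)^{[L]}$ with $L$ large. It is ergodic, and its regression function comes from a tower and equals $1/2$ on $C$. By $(*)$, $q_Q=0$ almost everywhere on $C$.

We shall prove that
\begin{equation}\label{rec}
\mbox{if $u$ is admissible and $1-e^{-u}<u'<1$, then $u'$ is admissible.}
\end{equation}
The plan is to treat small random subcells of $C$ one at a time, and to average over the choice of subcell after each treatment. The ones that were added then raise the height of the tower, which makes later treatments cheaper. Purely random choices would waste this gain on zeros that have been treated already. The next step prevents that waste.

\medskip\noindent
{\bf Step 3. Moving untreated zeros into the chosen subcells.}
Fix $P\in\cS(\phi)$, a cell $C$, $0<\beta<1$ and $\epsilon>0$. For $K=2^r$, divide $C$ into {\em subcells} $C_1,\dots,C_K$ of equal order. Put
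\[
J=\Big\lceil K\ln\frac1{1-\beta}\Big\rceil .
\]
Let $\xi=(\xi_1,\dots,\xi_J)$ be uniform on $\{1,\dots,K\}^J$, let $\av$ denote the average over $\xi$, and put $H_\xi=\bigcup_{l}C_{\xi_l}$. We claim that for all large $r$ there are measures $P_\xi\in\cS(\phi)$ with
\begin{equation}\label{split}
d(\av P_\xi,P)<\epsilon,\qquad
\int_C\Big(\av\big[q_{P_\xi}1_{\Delta\setminus H_\xi}\big]-(q_P-\beta)^+\Big)^+d\lambda<3\epsilon .
\end{equation}

Choose an event $F'\subset\{Y_0=0\}$ with $P(F\triangle F')<\epsilon$, determined by finitely many $Y_i$ and by the first $k$ digits of finitely many $Z_i$. Take $k$ so large that $P$ has depth $k$ and $C$ is a union of cells of order $k$. Let $q'$ be the density of $P(F',\,Z_0\in\cdot\,)$. It has a constant value $q'_B$ on each cell $B$ of order $k$, and $\int|q'-q_P|\,d\lambda<\epsilon$.

From now on $B$ runs over the cells of order $k$ in $C$. For large $r$ each is a union of $K_B$ subcells. Put $h_B=\lambda(B\cap H_\xi)/\lambda(B)$. Its mean is $1-(1-1/K)^J$, which tends to $\beta$. Its variance is at most $1/K_B$, because the events that two given subcells are missed are negatively correlated. Hence $h_B\to\beta$ in probability as $r\to\infty$.

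Adjoin to the process $P$ independent variables $U_i$, uniform on $[0,1]$. At each zero $i$ with $Z_i\in B$, put
\[
V_i=\begin{cases}q'_BU_i&\mbox{if the sequence shifted by $i$ lies in $F'$,}\\
q'_B+(1-q'_B)U_i&\mbox{otherwise.}\end{cases}
\]
Given $Y_0=0$ and $Z_0\in B$, the variable $V_0$ is uniform, and $F'$ agrees almost everywhere with $\{V_0<q'_B\}$. At each of these zeros, replace $Z_i$ by an independently drawn point. Draw it uniformly from $B\cap H_\xi$ if $V_i<h_B$, and uniformly from $B\setminus H_\xi$ otherwise. Let $P_\xi$ be the resulting invariant measure.

Given $Y_0=0$ and $Z_0\in B$, the new point is uniform on $B$. Also, $P_\xi$ has depth equal to the order of the subcells. Thus $P_\xi\in\cS(\phi)$. The first $k$ digits are not changed, so neither is the occurrence of $F'$.

We next show that $\av P_\xi\to P$ as $r\to\infty$. Fix a finite window of times. Condition on all $Y_i$ and $U_i$, on the first $k$ digits of all $Z_i$, and on the points which are not replaced. Under $P$, the remaining points in the window are independent and uniform in their cells $B$. Under $\av P_\xi$, the law of their subcells is invariant under permutations of the subcells within each $B$, and given the subcells the points are independent and uniform in them. The two laws therefore coincide when conditioned on no two points sharing a subcell. Two given points in $B$ share a subcell with probability $1/K_B$ under the first law. Under the second the probability is at most
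\[
\av\min\Big\{1,\ \frac1{K_B\min(h_B,1-h_B)}\Big\}.
\]
Both bounds tend to zero, which proves the convergence.

The measure $A\mapsto\av P_\xi(F',\,Z_0\in A\setminus H_\xi)$ has constant density on $B$, by the same symmetry. Its mass on $B$ comes from the event $h_B\le V_0<q'_B$. The density is therefore $\av(q'_B-h_B)^+$, which tends to $(q'_B-\beta)^+$. Finally, $F\setminus F'$ is a decreasing intersection of finite-dimensional events, so
\[
\limsup_{r\to\infty}\av P_\xi(F\setminus F')\le P(F\setminus F')<\epsilon .
\]
Together with $\int|q'-q_P|\,d\lambda<\epsilon$, these facts prove (\ref{split}).

\medskip\noindent
{\bf Step 4. Proof of (\ref{rec}).}
Let $u$ be admissible, let $0<\beta<1$, and let $0<\theta<(1-\beta)^u$. Let $\phi$ be a tower over $C$ of height $x$, let $P\in\cS(\phi)$, and put $c=(1-\theta)(1-x)$. We first show that for every $\epsilon>0$ there is $Q\in\cS(\phi+c1_C)$ with
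\begin{equation}\label{sweep}
d(Q,P+c\Gamma_C)<2\epsilon,\qquad\int_C\big(q_Q-(q_P-\beta)^+\big)^+d\lambda<4\epsilon .
\end{equation}

Take the measures $P_\xi$ of Step 3, with $r$ so large that also $(1-u/K)^J\ge\theta$. Define $x_l$ and $\phi_l$ by
\[
1-x_l=(1-x)(1-u/K)^l,\qquad\phi_l=\phi+(x_l-x)1_C .
\]
For $l=0,\dots,J$ we construct measures $P^l\in\cS(\phi_l)$ which depend only on $\xi_{l+1},\dots,\xi_J$. Start with $P^0=P_\xi$.

Suppose that $P^{l-1}$ is given. The function $\phi_{l-1}$ is a tower of height $x_{l-1}$ over the subcell $C_{\xi_l}$. For each value of $(\xi_l,\dots,\xi_J)$, apply (\ref{adm}) and (\ref{adm2}) to $P^{l-1}$ and this subcell, with tolerance $\epsilon/J$. This gives
\[
Q^l\in\cS\big(\phi_{l-1}+u(1-x_{l-1})1_{C_{\xi_l}}\big).
\]
Let $P^l$ be the average of $Q^l$ over $\xi_l$. Since $u(1-x_{l-1})/K=x_l-x_{l-1}$, we have $P^l\in\cS(\phi_l)$. Since $\av\Gamma_{C_{\xi_l}}=\Gamma_C/K$, we also have
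\begin{equation}\label{tel1}
d\big(\av P^l,\ \av P^{l-1}+(x_l-x_{l-1})\Gamma_C\big)<\epsilon/J .
\end{equation}

Let $I_l$ be the indicator of the complement of $\bigcup_{i>l}C_{\xi_i}$, and put $w_l=\av[q_{P^l}I_l]$. As $I_l$ does not depend on $\xi_l$,
\[
w_l=\av[q_{Q^l}I_l],\qquad w_{l-1}=\av\big[q_{P^{l-1}}1_{\Delta\setminus C_{\xi_l}}I_l\big].
\]
Hence (\ref{adm2}) gives
\begin{equation}\label{tel2}
\int(w_l-w_{l-1})^+d\lambda<\epsilon/J .
\end{equation}
Here $w_0=\av[q_{P_\xi}1_{\Delta\setminus H_\xi}]$. The measure $P^J$ does not depend on $\xi$, and $w_J=q_{P^J}$. By the choice of $r$ we have $x_J-x\le c$. Put
\[
Q=P^J+(c-x_J+x)\Gamma_C .
\]
Summing (\ref{tel1}) and (\ref{tel2}) over $l$ and using (\ref{split}) gives (\ref{sweep}).

Now let $1-e^{-u}<u'<1$. Choose an integer $G\ge2$ with $(1-1/G)^{Gu}>1-u'$. Take $\beta=1/G$ and $\theta=(1-u')^{1/G}$. Starting from $Q_0=P$, apply (\ref{sweep}) $G$ times to obtain $Q_1,\dots,Q_G$. Each application gives a tower over $C$ and multiplies one minus the height by $\theta$. Therefore
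\[
Q_G\in\cS(\phi+u'(1-x)1_C),\qquad d\big(Q_G,\,P+u'(1-x)\Gamma_C\big)<2G\epsilon .
\]
Since $q_P\le1$, induction on $j$ gives
\[
\int_C\big(q_{Q_j}-(1-j/G)\big)^+d\lambda\le4j\epsilon,\qquad0\le j\le G.
\]
In particular $\int_Cq_{Q_G}\,d\lambda\le4G\epsilon$. As $\epsilon$ is arbitrary, (\ref{rec}) is proved.

\medskip\noindent
{\bf Step 5. The counterexample.}
By (\ref{rec}), the infimum $u^*$ of the admissible values satisfies $u^*\le1-e^{-u^*}$. Hence $u^*=0$, whatever the value of $n_0$.

Write $F^{(j)}$ for the event $F$ with $n_0=j$. Let $\A$ consist of the laws $P/(1+x)$ with $P\in\cS(x1_\Delta)$ and $0\le x<1/4$. It is nonempty, since it contains i.i.d. laws. Let $\cO_j$ be the set of stationary laws which give $F^{(j)}$ probability below $1/j$. This set is open, because $F^{(j)}$ is a decreasing intersection of finite-dimensional events. Apply (\ref{adm}) with $C=\Delta$ and with $u$ and $\epsilon$ small, and normalize. This shows that $\cO_j\cap\A$ is dense in $\A$.

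Take the ergodic law given by Lemma \ref{baire}. It is a limit of members of $\A$, so $Y_0$ is independent of $Z_0$ and $EY_0\le1/5$. By $(*)$, $\hat E_n\to EY_0$ almost surely. But the events $F^{(j)}$ increase with $j$ and have probability below $1/j$, so they are all null. Thus $\hat E_n>1/3$ infinitely often, almost surely on $\{Y_0=0\}$. This event has probability at least $4/5$, a contradiction.
\epf

\noindent
{\bf Remark 1.} In Steps 2--4 an arbitrarily small proportion of ones produces a large forecast at nearly every zero. There is an analogous failure of maximal inequalities for two-parameter martingales; see Dubins and Pitman \cite{DP}.

\medskip\noindent
{\bf Remark 2.} Symmetry of $\M$ cannot be omitted. Lemma \ref{LS} applies to the class of nondecreasing functions from $[-1,1]$ to itself, for which $\rho$ is not separable. For $\mu$-almost every $z$, either $z$ is an atom, or $m$ is continuous at $z$ and all one-sided neighborhoods of $z$ have positive mass. At such points, convergence of monotone functions in $L_2(\mu)$ implies pointwise convergence. So the static problem is solvable for this class.

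\section{Forecasting in probability}\label{secweak}

If convergence in probability is enough, no Lipschitz condition is needed.

\begin{theorem}\label{Th3}
The weak problem for a ball $\M$ is solvable if and only if $\M$ is a universal Glivenko--Cantelli class. In that case there is a forecaster with $E(\hat E_n-m(Z_0))^2\to0$ for every process in $\cE(\M)$.
\end{theorem}

\pf {\em Sufficiency.} Least squares is accurate at most points of its sample, but we need accuracy at the next point. We therefore use it only to remove the noise from past responses. We then apply exponential weighting (\cite{CBL}, Chapter 3), and average over record lengths as in \cite{MYA}.

Let $L=\lfloor\sqrt n\rfloor$. For each of the $L$ windows of length $L$ containing time $t$, compute the least squares estimate and evaluate it at $Z_t$. Let $\tilde Y_t\in[-1,1]$ be the average of these values. The sequence $(Z_t,\tilde Y_t)$ is stationary. By Jensen's inequality, stationarity and Lemma \ref{LS},
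\begin{equation}\label{clean}
E(\tilde Y_0-m(Z_0))^2\le E\int(\hat m_L-m)^2d\mu_L\to0 .
\end{equation}
For $0\le j<L$ define
\[
w_{k,j}=2^{-k}\exp\Big(-\frac18\sum_{i=1}^j\big(f_k(Z_{-iL})-\tilde Y_{-iL}\big)^2\Big),\qquad
p_j=\frac{\sum_kw_{k,j}f_k(Z_0)}{\sum_kw_{k,j}},
\]
and let $\hat E_n=L^{-1}\sum_{j<L}p_j$. This depends only on $W_{-n}^{-1}$ and $Z_0$.

The shifted variable $p_j'=p_j\circ T^{jL}$ is the exponentially weighted prediction of $\tilde Y_{jL}$ after rounds at times $0,L,\dots,(j-1)L$. For $|y|\le1$, the function $v\mapsto e^{-(v-y)^2/8}$ is concave on $[-1,1]$. So round $j$ multiplies the total weight by at most $\exp(-(p_j'-\tilde Y_{jL})^2/8)$. Comparing the final total weight with the weight of $f_k$, we get
\[
\sum_{j<L}(p_j'-\tilde Y_{jL})^2\le\sum_{j<L}(f_k(Z_{jL})-\tilde Y_{jL})^2+8k\ln2 .
\]
Take expectations. By stationarity and Jensen's inequality,
\[
E(\hat E_n-\tilde Y_0)^2\le E(f_k(Z_0)-\tilde Y_0)^2+\frac{8k\ln2}{L}.
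\]
With (\ref{clean}) this gives
\[
\limsup_{n\to\infty}E(\hat E_n-m(Z_0))^2\le\inf_k\int(f_k-m)^2d\mu .
\]
The right side is zero by Lemma \ref{LS}.

{\em Necessity.} Suppose that (\ref{indep}) holds and that a weakly consistent forecaster exists. Put $\gamma=(b-a)/2$. Let $W_i^*=(Z_i^*,Y_i^*)$, $i\ge1$, be i.i.d., where $Z_i^*$ has law $\mu$ and $Y_i^*=\pm\gamma$ has an independent fair sign.

Almost surely, for every $k$ and all signs $\sigma_1,\dots,\sigma_k$, some function $f=(h_j-h_{j'})/2\in\M$ satisfies $\sigma_if(Z_i^*)>\gamma$ for all $i\le k$. Consider the convex hull of these $2^k$ vectors of values. Its support function in direction $c$ is at least $\gamma\sum_i|c_i|$, so it contains $[-\gamma,\gamma]^k$. Hence, almost surely, every finite set of the pairs $W_i^*$ lies on the graph of a member of $\M$.

Let $\A$ consist of the stationary laws of processes of the form $W_i=W^*_{\pi(i)}$, where $\pi:\mathbb Z\to\mathbb N$ is a random map independent of $\{W_i^*\}$. This family contains the i.i.d. law. It is closed under $P\mapsto P^{[L]}$, as one sees by giving different blocks disjoint sets of indices. Define the open sets
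\[
\cO_j=\{P:P(|\hat E_n|>\gamma/2)>1-1/j\mbox{ for some }n\ge j\}.
\]

Given $P\in\A$, draw one $P$-block of length $L$, repeat it periodically, and shift by a uniform phase. The resulting law $P^{(L)}$ belongs to $\A$, and $d_n(P^{(L)},P)\le n/L$. Given the block, the process is stationary and ergodic, and $Y_0=f(Z_0)$ for some $f\in\M$. Hence the conditional probability of $|\hat E_n|>\gamma/2$ tends to one. By dominated convergence $P^{(L)}\in\cO_j$. Thus $\cO_j\cap\A$ is dense in $\A$.

Lemma \ref{baire} gives an ergodic law with $\limsup_nP(|\hat E_n|>\gamma/2)=1$. Its one-dimensional marginal is the law of $W_1^*$, so $m=0$. This is a contradiction.
\epf

\noindent
{\bf Remark 3.} This proof does not use closure under uniform limits. It applies to the class of polynomials bounded by one on $[-1,1]$, which violates (G3). So the assumption in \cite{YGKM} that the Lipschitz constant is known cannot be removed, even for convergence in probability.

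\section{Real-valued series for which no autoregressive forecaster is consistent}\label{secauto}

The counterexamples above are sequences of pairs. They can be encoded in a single real series without leaving the class $\M$.

\begin{theorem}\label{Th4}
Let $\M$ be a ball on $\Z=[-1,1]$. Theorems \ref{Th1}, \ref{Th2} and \ref{Th3} remain true if consistency is required only for the processes $(Z_i,Y_i)=(X_{i-1},X_i)$, where $\{X_i\}$ is stationary and ergodic with values in $[-1,1]$ and has its autoregression function in $\M$.
\end{theorem}

\pf Only necessity needs proof. Let $\Lambda=\{-1,0,1\}$ and $\Z'=\Z\setminus\Lambda$. Choose $v_1,\dots,v_r\in\M$ whose restrictions to $\Lambda$ form a basis for the span of all the restrictions. For $f\in\M$, let $\Pi f=\sum_ic_i(f)v_i$ be the combination agreeing with $f$ on $\Lambda$. The coefficients are linear in the values of $f$ on $\Lambda$, so $\sum_i|c_i(f)|\le K$ for some constant $K$.

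Let $\M'\subset\M$ be the uniform closure of the functions $(f-\Pi f)/(1+K)$. Its members vanish on $\Lambda$, and it is a ball on $\Z'$. Its pseudometric $\rho'$ satisfies
\[
\rho(z,z')\le(1+K)\rho'(z,z')+K\sum_i|v_i(z)-v_i(z')| .
\]
Hence total boundedness or separability of $(\Z',\rho')$ implies the same for $(\Z,\rho)$. Likewise (G3) for $\M'$ implies (G3) for $\M$. The necessity proofs above used only responses with $|Y_i|\le1$. It therefore suffices to turn a scalar forecaster for $\M$ into a forecaster for the processes in $\cE(\M')$ with $|Y_i|\le1$.

Given such a process, use auxiliary i.i.d. uniform variables to draw signs $S_i,Y_i'\in\{-1,1\}$ with conditional means $-Z_i$ and $Y_i$. Concatenate the blocks
\[
(0,\ S_i,\ 0,\ Z_i,\ Y_i')
\]
and shift by an independent uniform phase. The result is a stationary ergodic series $\{X_t\}$. The successor of $\pm1$ is $0$. The successor of $0$ has mean $(ES_0+EZ_0)/2=0$. The successor of $z\in\Z'$ has mean $m(z)$. So the autoregression function is $m\in\M'\subset\M$.

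Apply the scalar forecaster, truncated to $[-1,1]$, to $n$ complete blocks followed by the first four terms of the next block. Each phase has probability $1/5$, so consistency persists after conditioning on the phase. This gives a randomized forecaster for the pairs which is consistent in the same sense, whether dynamic, static or weak. Integrate out the auxiliary variables. By Fubini's theorem and dominated convergence, the resulting forecaster is consistent too.
\epf

\begin{corollary}
(a) For no $N\ge1$ is there an estimator, based on $X_{-n}^{-1}$, which converges in probability to $E(X_0|X_{-N}^{-1})$ for all bounded stationary ergodic real series.

(b) Consider the stationary ergodic series in $[-1,1]$ whose autoregression function $E(X_0|X_{-1}=x)$ has total variation at most one. Some estimator based on $X_{-n}^{-1}$ converges to $E(X_0|X_{-1})$ in mean square for all of them. No such estimator converges to it almost surely for all of them.
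\end{corollary}

\pf The ball of continuous functions bounded by one contains the functions $\sin k\pi x$, so it violates (G3). This proves (a) for $N=1$. For $N>1$, insert $N-1$ copies of the value $2$ between consecutive terms of a series in $[-1,1]$, and shift by a uniform phase. Call the new series $\{X_t'\}$. On the event $X'_{-N}\ne2$, which has probability $1/N$, the conditional mean of $X'_0$ given the last $N$ values is $m(X'_{-N})$. An estimator for $N$ would thus give one for $N=1$.

The functions in (b) form a ball. It satisfies (G3) by Helly's selection theorem. It has $\rho(z,z')=1$ for all $z\ne z'$, so $\rho$ is not separable.
\epf

\noindent
{\bf Remark 4.} By \cite{Orn,Alg92,MYG}, the conditional mean of a bounded series given its infinite past can always be learned, almost surely. By part (a), the conditional mean given the last value alone cannot always be learned, even in probability.

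\medskip\noindent
{\bf Remark 5.} Throughout, the marginal law $\mu$ is unknown to the forecaster. We have not determined the criteria when $\mu$ is known, or for classes which are not convex and symmetric. The sufficiency proofs use neither convexity nor symmetry.

\begin{thebibliography}{99}

\bibitem{AN} T. M. Adams and A. B. Nobel, ``On density estimation from ergodic processes,'' {\sl Ann. Probab.}, vol. 26, pp. 794--804, 1998.

\bibitem{Alg92} P. H. Algoet, ``Universal schemes for prediction, gambling and portfolio selection,'' {\sl Ann. Probab.}, vol. 20, pp. 901--941, 1992. Correction: vol. 23, pp. 474--478, 1995.

\bibitem{Alg99} P. H. Algoet, ``Universal schemes for learning the best nonlinear predictor given the infinite past and side information,'' {\sl IEEE Trans. Inform. Theory}, vol. 45, pp. 1165--1185, 1999.

\bibitem{Bai} D. H. Bailey, {\sl Sequential Schemes for Classifying and Predicting Ergodic Processes.} Ph.D. thesis, Stanford University, 1976.

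\bibitem{CBL} N. Cesa-Bianchi and G. Lugosi, {\sl Prediction, Learning, and Games.} Cambridge University Press, 2006.

\bibitem{Cover} T. M. Cover, ``Open problems in information theory,'' in {\sl 1975 IEEE Joint Workshop on Information Theory}, pp. 35--36. IEEE Press, 1975.

\bibitem{DP} L. E. Dubins and J. Pitman, ``A divergent, two-parameter, bounded martingale,'' {\sl Proc. Amer. Math. Soc.}, vol. 78, pp. 414--416, 1980.

\bibitem{GHSV} L. Gy\"orfi, W. H\"ardle, P. Sarda and Ph. Vieu, {\sl Nonparametric Curve Estimation from Time Series.} Springer, 1989.

\bibitem{GMY} L. Gy\"orfi, G. Morvai and S. Yakowitz, ``Limits to consistent on-line forecasting for ergodic time series,'' {\sl IEEE Trans. Inform. Theory}, vol. 44, pp. 886--892, 1998.

\bibitem{Kec} A. S. Kechris, {\sl Classical Descriptive Set Theory.} Springer, 1995.

\bibitem{MKN} G. Morvai, S. R. Kulkarni and A. B. Nobel, ``Regression estimation from an individual stable sequence,'' {\sl Statistics}, vol. 33, pp. 99--118, 1999.

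\bibitem{MW} G. Morvai and B. Weiss, ``On universal algorithms for classifying and predicting stationary processes,'' {\sl Probab. Surveys}, vol. 18, pp. 77--131, 2021.

\bibitem{MYA} G. Morvai, S. Yakowitz and P. Algoet, ``Weakly convergent nonparametric forecasting of stationary time series,'' {\sl IEEE Trans. Inform. Theory}, vol. 43, pp. 483--498, 1997.

\bibitem{MYG} G. Morvai, S. Yakowitz and L. Gy\"orfi, ``Nonparametric inference for ergodic, stationary time series,'' {\sl Ann. Statist.}, vol. 24, pp. 370--379, 1996.

\bibitem{Nob} A. B. Nobel, ``Limits to classification and regression estimation from ergodic processes,'' {\sl Ann. Statist.}, vol. 27, pp. 262--273, 1999.

\bibitem{Orn} D. S. Ornstein, ``Guessing the next output of a stationary process,'' {\sl Israel J. Math.}, vol. 30, pp. 292--296, 1978.

\bibitem{Par} K. R. Parthasarathy, ``On the category of ergodic measures,'' {\sl Illinois J. Math.}, vol. 5, pp. 648--656, 1961.

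\bibitem{Rya} B. Ya. Ryabko, ``Prediction of random sequences and universal coding,'' {\sl Problems Inform. Transmission}, vol. 24, pp. 87--96, 1988.

\bibitem{Shi} P. C. Shields, {\sl The Ergodic Theory of Discrete Sample Paths.} American Mathematical Society, 1996.

\bibitem{Ste} C. Stegall, ``The Radon--Nikodym property in conjugate Banach spaces,'' {\sl Trans. Amer. Math. Soc.}, vol. 206, pp. 213--223, 1975.

\bibitem{vH} R. van Handel, ``The universal Glivenko--Cantelli property,'' {\sl Probab. Theory Related Fields}, vol. 155, pp. 911--934, 2013. arXiv:1009.4434.

\bibitem{YGKM} S. Yakowitz, L. Gy\"orfi, J. Kieffer and G. Morvai, ``Strongly consistent nonparametric forecasting and regression for stationary ergodic sequences,'' {\sl J. Multivariate Anal.}, vol. 71, pp. 24--41, 1999.

\end{thebibliography}
\end{document}
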